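# Two-variable logic with many successors: small models by edge switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeż, Michaliszyn and Witkowski proved that finite satisfiability of two-variable logic with arbitrarily many successor relations is in 2EXPSPACE, with a triply exponential bound on the size of a smallest model. We give a short, elementary proof by showing directly how to make a large model smaller. The argument also improves both bounds. Smallest models are at most doubly exponential, which is optimal, and the problem is in 2NEXPTIME.

## 1. Introduction

We consider $\mathrm{FO}^2$, first-order logic with two variables, equality, and arbitrary unary and binary relation symbols. Structures are finite and nonempty. Each of the distinguished symbols $S_1,\dots,S_k$ must be interpreted as the successor relation of a linear order, that is, as a directed path through all elements. The orders themselves are not in the vocabulary, and $k$ is part of the input.

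**Previous results.** Satisfiability of plain $\mathrm{FO}^2$ is NEXPTIME-complete [5]. The case $k=2$ was studied by Manuel [7]. It was shown NEXPTIME-complete by Figueira [4] with additional unary symbols, and by Charatonik and Witkowski [1] with additional binary symbols. The case $k\ge3$ was left open in [4, 11]. Michaliszyn and Witkowski [8] treated the variant in which infinite models are allowed.

The finite problem was settled by Jeż, Michaliszyn and Witkowski [6]. They proved that it is in 2EXPSPACE and that a finitely satisfiable sentence of length $n$ has a model of size at most $2^{2^{2^{\mathrm{poly}(n)}}}$. To our knowledge theirs is the only proof so far. It counts cycle-free structures by a signed sum of factorials, constructs a recurrence for this sum with bounded order, degrees and coefficients, bounds the first nonzero term, and tests the terms for zero modulo many primes.

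**What is new.** We replace that argument with a direct combinatorial one, which proves more.

**Theorem 1.** *There is a polynomial $p$ such that every finitely satisfiable $\mathrm{FO}^2$ sentence of length $n$, with any number of successor relations, has a model of size at most $2^{2^{p(n)}}$. Hence finite satisfiability is in 2NEXPTIME, and in particular in deterministic 2EXPSPACE.*

This contains the main theorem of [6] and answers the question asked there of whether the model-size bound can be improved. The only results we quote are Scott's normal form and the Erdős–Szekeres theorem.

**The idea.** A large model contains enough suitable elements for many copies of one small graph $T$, in which every successor relation is a union of cycles. We assemble two copies of $T$, edge by edge, by exchanging the endpoints of similar edges. The finished copies are disconnected from everything else, and we delete them. The difficulty is that an edge may belong to several successors, so an exchange affects several paths at once. Lemma 4 gives one fixed sequence of exchanges that works for all of them.

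**Credits.** Profiles, distance-two colourings and exchanges of endpoints also appear in [6], where the exchanges are used to compute signs. Redirecting witnesses into a small set is a standard technique [5, 10, 11]. Section 3.2 uses the moving-knife argument from fair division [2], and the rounds in Section 3.3 follow the pattern of parallel list contraction [9].

## 2. Networks and switches

Fix $k\ge1$. A *network* is a finite directed multigraph with coloured edges and no loops, in which no vertex meets two edges of the same colour. Each colour $c$ has a nonzero *sign vector* $s(c)\in\{-1,0,1\}^k$.

The *layer* $G_i$ of a network $G$ is the directed graph on the same vertices formed by the edges with $s_i(c)=1$ and the reversals of the edges with $s_i(c)=-1$. Thus every edge belongs to at least one layer. The network is *Hamiltonian* if every layer is a directed path through all the vertices.

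The *profile* of a vertex records the colours of its outgoing edges and the colours of its incoming edges. It determines the in-degree and out-degree of the vertex in every layer.

**Theorem 2 (Shrinking).** *Let $G$ be a Hamiltonian network with $d$ distinct profiles and $N\ge 2^{15k^2d^2 2^k}$ vertices. Then there is a Hamiltonian network $G'$ on a proper subset of $V(G)$ in which every vertex has its old profile and every profile of $G$ still occurs.*

To *switch* two distinct edges $u\to v$ and $u'\to v'$ of the same colour is to replace them by $u\to v'$ and $u'\to v$, again of that colour. The result is a network in which every vertex has the same profile as before. Layers that do not use this colour are unchanged. In a layer that uses it, with either sign, we have two facts.

- **Cut.** If both edges lie on one path component, the part between them is removed from the path and becomes a cycle. What remains is a path.
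- **Splice.** If one edge lies on a path component and the other on a cycle component, the cycle is opened and inserted into the path in place of the path's edge.

Neither fact depends on the direction of the path. Below, "disjoint" always means vertex-disjoint.

## 3. Proof of the shrinking theorem

### 3.1. A small template

**Lemma 3.** *There is a network $T$ with $q$ vertices, where $1\le q\le(2d)^d$, such that the profile of each vertex of $T$ occurs more than $N/(2q)$ times in $G$.*

*Proof.* We use Dirichlet's approximation argument. Let $x_\gamma$ be the fraction of the vertices of $G$ that have profile $\gamma$, and let $x=(x_\gamma)\in\mathbb R^d$. Divide $[0,1)^d$ into $(2d)^d$ half-open boxes of side $1/(2d)$. Modulo $1$, two of the vectors $0,x,2x,\dots,(2d)^dx$ lie in the same box. Subtracting them gives an integer $1\le q\le(2d)^d$ and integers $r_\gamma\ge0$ with
$$|qx_\gamma-r_\gamma|<\frac1{2d}\qquad\text{for all }\gamma .$$

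Suppose that $\varepsilon_\gamma\in\{-1,0,1\}$ and that $\sum\varepsilon_\gamma x_\gamma$ is an integer. Then
$$\sum\varepsilon_\gamma r_\gamma=q\sum\varepsilon_\gamma x_\gamma, \tag{1}$$
because both sides are integers and they differ by less than $1/2$.

Take $r_\gamma$ new vertices of each profile $\gamma$. Since $\sum x_\gamma=1$, equation (1) shows that there are $q$ of them. In $G$, each colour has as many outgoing ends as incoming ends. By (1) the same holds for the new vertices, so we can match these ends arbitrarily to form a network $T$. Finally, $r_\gamma\ge1$ implies $qx_\gamma>1/2$. ∎

Put
$$R=3k^2d^2,\qquad m=2\cdot6^R .$$
We have $q\le2^{d^2}$, so $2q^{k+1}\le2^R$. Also $3m=6^{R+1}\le2^{4R}$. Since $N\ge2^{5R2^k}$, every profile of $T$ occurs at least
$$q^k(3m)^{2^k} \tag{2}$$
times in $G$.

The first and the last vertex of each layer of $G$ have unique profiles, so these profiles do not occur in $T$. Hence **every layer $T_i$ is a disjoint union of directed cycles covering $V(T)$**. In particular, $T$ has at most $kq\le2^{kd^2}$ edges.

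### 3.2. Lining up copies of the template vertices

For each $t\in V(T)$, choose a set $U_t$ of vertices of $G$ with the profile of $t$, of size (2). These sets may overlap. We thin them out in two stages.

*Separation.* Given $q$ sets of $qz$ vertices on a path, we can keep $z$ vertices of each so that the resulting sets lie in $q$ disjoint subpaths. To do this, take the shortest initial subpath containing $z$ vertices of some set, assign it to that set, and continue with the other sets on the rest of the path. Each other set loses at most $z$ vertices per step.

Do this for $G_1,\dots,G_k$ in turn. The sets $U_t$ now have size $(3m)^{2^k}$ and lie in disjoint subpaths of every layer.

*Monotonicity.* The Erdős–Szekeres theorem [3] implies that any sequence of $z^2$ distinct numbers has a monotone subsequence of length $z$. List $U_t$ in any order and apply this once for each layer. We obtain a list of $3m$ vertices that every layer visits either in the listed order or in the reverse order.

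Split this list into $m$ consecutive triples, and let $t^j$ be the middle vertex of the $j$-th triple. The vertices $t^j$, for $t\in V(T)$ and $1\le j\le m$, are distinct, and $t^j$ has the profile of $t$.

### 3.3. Assembling two copies of the template

We modify $G$ by switches in $R$ rounds, and keep writing $G$ for the current network.

We maintain a set $J$ of *live* indices, initially $\{1,\dots,m\}$. In each round we split $J$ into consecutive *groups* of six, and only the second member of each group stays live. Exactly two indices survive all $R$ rounds. Call them *special*. The two copies of $T$ will be built on the vertices with special indices. The other live indices supply spare edges for switching.

We also maintain a set $F$ of *finished* edges of $T$, initially empty. Deleting the unfinished edges from $T_i$ leaves cycles, which we call *complete*, and paths, which we call the *pieces* of $T_i$. A piece may be a single vertex.

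The following invariant holds between rounds.

- **(I1)** For each edge $t\to u$ in $F$ and each special $j$, the network $G$ has an edge $t^j\to u^j$ of the same colour.
- **(I2)** Each layer $G_i$ is the disjoint union of one path, its *main path*, and the two special copies of each complete cycle of $T_i$.
- **(I3)** The main path of $G_i$ contains disjoint subpaths, called *blocks*, one for each piece $P$ of $T_i$. The block of $P$ contains disjoint subpaths, called *cells*, one for each $j\in J$, in increasing or decreasing order of $j$. Cell $j$ contains all the vertices $t^j$ with $t\in P$ as inner vertices.

Initially the pieces are the single vertices $t$, and the invariant holds by Section 3.2. The block of $t$ is the subpath spanned by its list, and the cells are spanned by the triples.

An unfinished edge of $T_i$ leads from the last vertex of a piece to the first vertex of a piece, possibly the same one. Two unfinished edges *conflict* if, for some $i$, both belong to $T_i$ and touch a common piece of $T_i$.

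**Lemma 4 (One round).** *Suppose the invariant holds for $F$ and $J$ at the start of a round. Let $M$ be a set of unfinished edges, no two of which conflict, and let $J'$ consist of the second members of the groups. Then a sequence of switches establishes the invariant for $F\cup M$ and $J'$.*

*Proof.* Treat the edges of $M$ one at a time. Let $e\in M$ be an edge $t\to u$ of colour $c$. In each group $j_1<\dots<j_6$, write
$$a_h=\text{the edge of colour $c$ leaving }t^{j_h},\qquad b_h=\text{the edge of colour $c$ entering }u^{j_h}.$$
These edges exist because profiles never change. None of them is an edge already supplied by (I1), since $e$ is the only edge of colour $c$ at $t$ or $u$.

Two groups have a special index, necessarily as their member $j_2$. Call these groups $X$ and $Y$. Perform the following switches in order. The last two columns summarise the case analysis below.

| Step | Switch | Effect if $P\ne Q$ | Effect if $P=Q$ |
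|---|---|---|---|
| 1 | $a_1$ with $a_4$, in every group | cut | cut |
| 2 | $a_2$ with $b_5$, in every group except $X,Y$ | splice | splice |
| 3 | $b_3$ of $X$ with $b_6$ of $X$ | cut | splice |
| 4 | $b_5$ of $X$ with $b_3$ of $Y$ | splice | splice |
| 5 | $a_2$ with $b_2$, in $X$ and in $Y$ | splice | cut |

Step 5 creates the two copies of $e$ required by (I1). If $e$ does not belong to $T_i$, then $G_i$ is unchanged. So fix any $i$ such that $e$ belongs to $T_i$, and let $P$ and $Q$ be the pieces of $T_i$ containing $t$ and $u$.

By (I3), $a_h$ lies in cell $j_h$ of $P$, and $b_h$ lies in cell $j_h$ of $Q$. The edges in the table therefore lie in different cells, and so are distinct. The only exception is the pair $a_2,b_2$ when $P=Q$, which is treated in Case 2.

**Case 1: $P\ne Q$.** Here $e$ joins $P$ and $Q$ into one piece.

For each group, step 1 cuts a cycle out of the block of $P$. This cycle contains all of cell $j_2$ of $P$, and in particular $a_2$. Steps 2 and 5 splice each such cycle into a cell of the *same group* in the block of $Q$.

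In between, step 3 cuts a cycle out of the block of $Q$. It contains $b_5$ of $X$, so step 4 splices it back in at $b_3$ of $Y$. This cycle comes from within the group $X$ and does not meet cell $j_2$, so it does not disturb the other steps.

Thus no new cycle remains, and (I2) holds. For (I3), give the joined piece the enlarged block of $Q$. Before the switches, the six cells of each group spanned a subpath of that block. Take the current subpath between the same two end vertices as the new cell $j_2$. Every cut or splice in this block took place inside one of these subpaths, so they are still disjoint and in the same order. By the preceding two paragraphs, the new cell $j_2$ contains all $v^{j_2}$ with $v\in P\cup Q$ as inner vertices.

**Case 2: $P=Q$.** Here $e$ completes a cycle of $T_i$.

For each group, step 1 cuts out a cycle containing cells $j_2$ and $j_3$, and leaves cells $j_5$ and $j_6$ on the main path. Step 2 splices these cycles back in for all groups except $X$ and $Y$. Step 3 splices back the cycle of $X$, and step 4 the cycle of $Y$. Now every vertex of the block is on the main path again.

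For each special $j$, the copy of $P$ on the vertices $v^j$ is a subpath of the main path, by (I1). Its ends are $t^j$ and $u^j$. The edges $a_2$ and $b_2$, which have not yet been switched, are the two distinct edges attaching it to the rest of the main path. Step 5 therefore cuts out exactly this copy and closes it into a copy of the completed cycle. So (I2) holds, and $P$ no longer needs a block.

In both cases the main path changes only inside the blocks of $P$ and $Q$. Since the edges of $M$ do not conflict, they use different blocks in each layer, and the argument applies to each of them in turn. Finally, for each piece of $T_i$ touched by no edge of $M$ in that layer, take the subpath spanned by the six cells of each group as the new cell $j_2$. ∎

### 3.4. Deleting the two copies

An unfinished edge conflicts with at most two others in each layer, hence with at most $2k$ in all. In each round we can therefore choose $M$ greedily so that it contains at least a $1/(2k+1)$ fraction of the unfinished edges. If there are none, we take $M=\varnothing$.

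We have $(1-\frac1{2k+1})^{3k}<\frac12$, and $T$ has at most $2^{kd^2}$ edges. So after $R=3k\cdot kd^2$ rounds every edge is finished.

Now (I1) gives two copies of $T$ in $G$. Each $t^j$ has the profile of $t$, so no other edge meets these copies. Delete them to obtain $G'$. The remaining vertices keep their profiles, and by (I2) each layer of $G'$ is exactly its main path. Every profile of a deleted vertex still occurs, on a vertex $t^j$ with $j$ not special. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

We may assume $1\le k\le n$, by dropping unused successor symbols or adding one. Scott's normal form (see [5] or [11, Lemma 2.1]) converts the input, in polynomial time, into a sentence
$$\Phi=\forall x\forall y\,\alpha\ \wedge\ \bigwedge_{h=1}^{\ell}\forall x\exists y\,\beta_h$$
with $\alpha$ and all $\beta_h$ quantifier-free. Every model of the input expands to a model of $\Phi$, and every model of $\Phi$ satisfies the input.

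Let $\mathfrak A$ be a smallest model of $\Phi$, with domain $A$. We may assume $|A|\ge2$. For each $u\in A$ and each $h$, fix a *witness* $w_h(u)$ with $\mathfrak A\models\beta_h(u,w_h(u))$.

The *type* $\operatorname{tp}(u,v)$ is the set of atomic formulas in $x,y$, including $x=y$, that hold of $(u,v)$ in $\mathfrak A$. We call $\operatorname{tp}(u,u)$ the *1-type* of $u$. Two elements are *neighbours* if some $S_i$ joins them, and *distant* if they are neither equal nor neighbours. The *star* of $u$ is the set of all $\operatorname{tp}(u,v)$ such that $v$ is $u$ or a neighbour of $u$. An element has at most $2k$ neighbours, so there are $2^{\mathrm{poly}(n)}$ stars.

### A protected set

Let $K_0$ contain one element for each star realised in $\mathfrak A$, and write $\hat u$ for the element of $K_0$ with the same star as $u$. For $r=0,1,2$, let $K_{r+1}$ consist of the elements of $K_r$, their neighbours and their witnesses. Then
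$$|K_3|\le(1+2k+\ell)^3|K_0|=2^{\mathrm{poly}(n)}.$$

### The network of the model

Greedily choose $\chi:A\to\{1,\dots,4k^2+1\}$ so that distinct elements get different values whenever they are neighbours or have a common neighbour.

For each pair of neighbours $u,v$ with $\chi(u)<\chi(v)$, draw an edge $u\to v$ of colour
$$(\chi(u),\ \chi(v),\ \operatorname{tp}(u,v)).$$
If $u$ or $v$ lies in $K_3$, append the pair $(u,v)$ to the colour, so that no other edge has that colour. Let the $i$-th sign of the colour be $1$ if its type contains $S_i(x,y)$, let it be $-1$ if its type contains $S_i(y,x)$, and let it be $0$ otherwise.

By the choice of $\chi$, this is a network $G$. Its layers are the relations $S_i$, so it is Hamiltonian. It has $2^{\mathrm{poly}(n)}$ colours and maximum degree at most $2k$, hence $d\le2^{\mathrm{poly}(n)}$ profiles.

Suppose that $|A|\ge2^{15k^2d^22^k}$. Theorem 2 gives a Hamiltonian network $G'$ on a set $B\subsetneq A$. It has two further properties.

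**(a)** Let $u\in B$. Each edge of $G$ joining $u$ to some $v$ corresponds to the edge of $G'$ at $u$ with the same colour and direction. The other end $v'$ of that edge has the same $\chi$-value and 1-type as $v$, because these are recorded in the colour and $v'$ has its old profile. In particular, $G'$ joins any two vertices by at most one edge.

**(b)** We have $K_3\subseteq B$, and $G$ and $G'$ have the same edges at every element of $K_3$. Indeed, every element of $K_3$ meets an edge, and each such edge has a colour of its own. Its two ends therefore have unique profiles, so they survive, and an edge of that colour can join only them.

### A smaller model

Define a structure $\mathfrak B$ on $B$. Every element keeps its 1-type. Each unordered pair of distinct elements receives a type by the first of the following rules that applies to one of its two orderings $(u,v)$. In these rules, "tp", "neighbour" and "distant" refer to $\mathfrak A$.

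1. If $G'$ has an edge $u\to v$, use the type recorded in its colour.
2. If $u\notin K_2$, $v\in K_1$, and $v$ is distant from $\hat u$, use $\operatorname{tp}(\hat u,v)$.
3. If $u$ and $v$ are distant, use $\operatorname{tp}(u,v)$.
4. Otherwise $u$ and $v$ are joined in $G$ but not in $G'$. Take $v'$ as in (a) and use $\operatorname{tp}(u,v')$.

In rule 4 we have $v'\ne v$ and $\chi(v')=\chi(v)$, so $v'$ is distant from $u$.

Each rule assigns a type that is realised by a pair of distinct elements of $\mathfrak A$ and agrees with the 1-types of $u$ and $v$. So $\mathfrak B$ is well defined and satisfies $\forall x\forall y\,\alpha$. Rules 2–4 use types of distant pairs. Hence $S_i$ is interpreted in $\mathfrak B$ as the path $G'_i$, and every element has the same star as in $\mathfrak A$.

It remains to find a witness in $\mathfrak B$ for each $u\in B$ and each $h$.

*Suppose $u\in K_2$.* Let $v=w_h(u)\in K_3$. If $v$ is not distant from $u$, then $\operatorname{tp}(u,v)$ belongs to the star of $u$, which supplies a witness. If $v$ is distant from $u$, rule 1 does not apply to this pair, by (b). Rule 2 would require $v\notin K_2$ and $u\in K_1$, which contradicts the definition of $K_2$. So rule 3 applies, and $v$ is still a witness.

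*Suppose $u\notin K_2$.* Let $v=w_h(\hat u)\in K_1$. If $v$ is not distant from $\hat u$, then $\operatorname{tp}(\hat u,v)$ belongs to the common star of $\hat u$ and $u$, which supplies a witness. Otherwise, note that $u$ is distant from $v$, because $K_2$ contains $v$ and its neighbours. By (b), rule 1 does not apply. Rule 2 then makes $v$ a witness for $u$.

Thus $\mathfrak B\models\Phi$, contradicting the minimality of $\mathfrak A$. We conclude that
$$|A|<2^{15k^2d^22^k}\le2^{2^{p(n)}}$$
for a fixed polynomial $p$.

To decide finite satisfiability, guess a structure of at most this size, check that each $S_i$ is a directed path through all elements, and evaluate $\Phi$. This takes nondeterministic doubly exponential time. Trying all such structures in turn takes deterministic doubly exponential space. ∎

## 5. The model bound is optimal

A standard binary-tree example (compare [8]) shows that doubly exponential models are needed already for $k=2$.

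Use $n$ unary predicates to give each element a *level* in $\{0,\dots,2^n-1\}$, and let $U$ be one more unary predicate. An $\mathrm{FO}^2$ sentence of length polynomial in $n$ can say that:

- some element has level $0$;
- every element of level $r<2^n-1$ has an $S_1$-successor of level $r+1$ in $U$, and an $S_2$-successor of level $r+1$ outside $U$.

Successor relations are injective, so each level is at least twice as large as the previous one. Every model therefore has at least $2^{2^n}-1$ elements.

The complete binary tree gives a finite model, with $U$ the set of left children. The left-child edges form disjoint paths, which we concatenate to obtain $S_1$, and the right-child edges give $S_2$ in the same way.

So the size bound in Theorem 1 is optimal up to the choice of $p$. The exact complexity for $k\ge3$ remains open, between NEXPTIME and 2NEXPTIME.
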